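\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gh}{\mathfrak g}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tree decay of cumulants in the Ising model: the complete phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the parameters for which joint cumulants of spins in the Ising model on $\Z^d$ decay exponentially in the tree-length, at a rate independent of their order. This happens everywhere except at the critical point and on the coexistence line of the planar model. On the coexistence line in dimension $d\ge3$, the best prefactor at order $r$ is $\exp\Theta(r^{1+1/(d(d-2))})$. In the plane, the decay rate is instead the surface tension of the boundary of the convex hull. We deduce weighted dependency graphs, and non-degenerate central limit theorems for all local and global patterns, at all non-critical parameters.
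\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Cumulants in the Ising model}
In the Ising model on $\Z^d$, $d\ge2$, each vertex $x$ carries a spin $\sigma_x\in\{-1,1\}$. The law of the spins depends on an inverse temperature $\beta>0$ and a magnetic field $h$. We write $\la\cdot\ra$ for the infinite-volume state with $+$ boundary conditions. It is the only Gibbs state except on the \emph{coexistence line} $\{h=0,\ \beta>\beta_c\}$.

For a list $A=(a_1,\dots,a_r)$ of vertices, let $\kappa(A)$ be the joint cumulant (or Ursell function) of $\sigma_{a_1},\dots,\sigma_{a_r}$. Let $\ell_T(A)$ be the least number of edges in a connected subgraph of $\Z^d$ containing $A$. For $0<\eps<1$, set
\[
D_r(\eps)=\sup\big\{|\kappa(A)|\,\eps^{-\ell_T(A)}:\ A\text{ a list of at most $r$ vertices}\big\}.
\]
We say that \emph{tree decay} holds if there is one $\eps<1$ such that $D_r(\eps)<\infty$ for every $r$.

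Exponential decay of covariances is known at all non-critical parameters, the last case being due to Duminil-Copin, Goswami and Raoufi \cite{DGR}. By an argument of Martin-L\"of \cite{ML}, it bounds $\kappa(A)$ at a rate that deteriorates with $r$. Duneau, Iagolnitzer and Souillard \cite{DIS2} proved tree decay for $h\ne0$ and for small $\beta$. At very low temperature, tree bounds were stated by Jaffe and Moser \cite{JM}, for $\beta$ at least of order $\log r$, and by Dousse and F\'eray \cite[Theorem 1.1]{DF}, who also refer to Malyshev and Minlos \cite{MM}. The survey \cite{OV} records the lack of non-perturbative results on the tree bound. Non-perturbative expansions were built by Ott \cite{O1,O2} and refined by D'Alimonte and Gassmann \cite{DG} to prove analyticity. The latter authors leave higher Ursell functions aside.

Our main result covers the whole phase diagram.

\begin{theorem}\label{thm:main}
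Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $h\neq0$ or $\beta<\beta_c$, tree decay holds, with $D_r(\eps)\le r^{Cr}$.
\item[(b)] If $h=0$, $\beta>\beta_c$ and $d\ge3$, tree decay holds. For every $\eps<1$ close enough to $1$, there are $c,C>0$ such that, for large $r$,
\[
c\,r^{\alpha}\le\log D_r(\eps)\le C\,r^{\alpha},\qquad \alpha=1+\frac1{d(d-2)}.
\]
\item[(c)] In the remaining cases, namely $(\beta,h)=(\beta_c,0)$ and the coexistence line for $d=2$, tree decay fails.
\end{enumerate}
\end{theorem}

The new content is (b) and the planar part of (c). Part (a) is known for $h\ne0$ and is close to \cite{O1} for $\beta<\beta_c$. The critical case is classical.

Part (c) shows that Theorems 1.1 and 1.2 of \cite{DF} are false in the plane at low temperature. Their proof (Section 3.2.2) uses that a cluster of contours enclosing $A$ has size at least $2\ell_T(A)$, and a similar comparison is used in \cite{JM}. But a $k\times k$ grid of spacing $L$ has tree-length of order $k^2L$ and is enclosed by a contour of length of order $kL$. Such droplets also produce the exponent $\alpha$.

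In the plane we find the exact replacement for tree decay. The \emph{surface tension} is the norm
\[
\tau(v)=\max_{\theta\in\mathcal W}\theta\cdot v,\qquad
\mathcal W=\Big\{\theta\in\R^2:\cosh\theta_1+\cosh\theta_2\le\sinh2\beta+\frac1{\sinh2\beta}\Big\}.
\]
For $A\subset\R^2$, let $P(A)$ be the $\tau$-perimeter of the convex hull $\conv A$, a segment being counted twice. Let $A_L=\{\lfloor La\rfloor:a\in A\}$.

\begin{theorem}\label{thm:plane}
Let $d=2$, $h=0$ and $\beta>\beta_c$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $|\kappa(A)|\le C_re^{-c\diam A}$ for every $r$ and every list $A$ of $r$ vertices.
\item[(b)] If $A\subset\R^2$ is finite and not contained in a line, then, as $L\to\infty$,
\[
(-1)^{|A|}\kappa(A_L)=e^{-LP(A)+o(L)}.
\]
\end{enumerate}
\end{theorem}

For collinear sets we prove only the upper bound in (b). We do not identify the exact rate when $d\ge3$.

\subsection{Weighted dependency graphs}
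Give each pair of vertices a weight $w(x,y)\in[0,1]$, with $w(x,x)=1$. Following F\'eray \cite{Fer}, these weights form a \emph{weighted dependency graph} for the spins if there are constants $C_r$ such that
\[
|\kappa(a_1,\dots,a_r)|\le C_r\max_T\prod_{\{i,j\}\in T}w(a_i,a_j)
\]
for all lists, where $T$ runs over the trees on $\{1,\dots,r\}$.

\begin{theorem}\label{thm:wdg}
The weights $\eps^{\|x-y\|_1}$ form a weighted dependency graph for some $\eps<1$ exactly in cases (a) and (b) of Theorem~\ref{thm:main}. The weights $\exp(-\|x-y\|_1^{1/2})$ form one exactly when $(\beta,h)\neq(\beta_c,0)$.
\end{theorem}

\subsection{Central limit theorems}
We use the patterns of \cite{DF}. Let $\Lambda_n=[-n,n]^d\cap\Z^d$. A \emph{local pattern} consists of a finite set $\mathcal D\ni0$ and signs $(\mathfrak s_y)_{y\in\mathcal D}$. Its count is the number of $x\in\Lambda_n$ with $\sigma_{x+y}=\mathfrak s_y$ for all $y\in\mathcal D$. A \emph{global pattern} of size $m$ consists of signs $\mathfrak s_1,\dots,\mathfrak s_m$ and permutations $\pi_1,\dots,\pi_d$ of $\{1,\dots,m\}$. Its count is the number of $(x^1,\dots,x^m)\in\Lambda_n^m$ such that $\sigma_{x^i}=\mathfrak s_i$ for all $i$, and $x^i_k<x^j_k$ whenever $\pi_k(i)<\pi_k(j)$.

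\begin{theorem}\label{thm:clt}
Let $(\beta,h)\ne(\beta_c,0)$, and let $S_n$ be the count of a local or global pattern. There is $v>0$ such that $\Var S_n\sim v^2|\Lambda_n|$ in the local case and $\Var S_n\sim v^2|\Lambda_n|^{2m-1}$ in the global case. Moreover $(S_n-\E S_n)/\sqrt{\Var S_n}$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

In \cite{DF}, the parameters are perturbative, the local limit may be degenerate, and the global theorem assumes a variance bound that is checked only for patterns of $+$ spins. As noted there, the local limit theorem is also accessible by mixing methods.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the results we use. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds in Theorem~\ref{thm:main}. Section~\ref{sec:plane} proves Theorem~\ref{thm:plane}, and Section~\ref{sec:clt} proves Theorems~\ref{thm:wdg} and~\ref{thm:clt}.

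\medskip
\emph{Note:} the positive constants $c,C$ may change from line to line and may depend on $d,\beta,h$. They do not depend on $r$ unless we say so.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Ising model}
In finite volume, the Gibbs weight is $\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y+h\sum_x\sigma_x)$. The superscripts $+,-,f$ denote plus, minus and free boundary conditions. We put $\sigma_A=\prod_{a\in A}\sigma_a$, $m^*=\la\sigma_0\ra$ and $\Lambda_n(x)=x+\Lambda_n$. We use freely the Griffiths and FKG inequalities.

For $h=0$, let $\phi^\xi_\Lambda$ be the FK-Ising measure with $p=1-e^{-2\beta}$ and boundary condition $\xi$, and let $\phi$ be the infinite-volume wired measure \cite{Gri}. Attach independent uniform signs to the vertices. Give spin $+1$ to the infinite clusters of $\phi$, and give each finite cluster the sign of its lexicographically first vertex. The resulting spins have law $\la\cdot\ra$.

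Call a box of radius $n$ \emph{regular} if the edge configuration in it has a cluster, its \emph{big cluster}, which meets every sub-box of radius $\lfloor n/20\rfloor$ and contains every open path of $\ell^\infty$-diameter at least $n/10$ in the box. We rely on the following results.

\begin{enumerate}
\item[(E1)] If $h\ne0$ or $\beta<\beta_c$, then $\la\sigma_0\ra^+_{\Lambda_n}-\la\sigma_0\ra^-_{\Lambda_n}\le Ce^{-cn}$ \cite{ABF,DT,O1}.
\item[(E2)] If $d\ge3$ and $\beta>\beta_c$, the probabilities that an edge at the origin is open under the wired and free measures of $\Lambda_n$ differ by at most $Ce^{-cn}$. This is the ratio weak mixing of \cite{DGR}, applied to the events that a surrounding layer of edges is all open or all closed.
\item[(E3)] If $d\ge3$ and $\beta>\beta_c$, then $\phi^\xi_{\Lambda_{2n}}(\Lambda_n\text{ is regular})\ge1-Ce^{-cn}$ for every $\xi$. This is \cite[Theorem 3.1]{Pis} with \cite{Bod}, applied to the box and to its sub-boxes.
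\item[(E4)] At $(\beta_c,0)$ we have $m^*=0$ \cite{ADS} and $\sum_x\la\sigma_0\sigma_x\ra=\infty$ \cite{Sim}.
\item[(E5)] Let $d=2$, $h=0$, $\beta>\beta_c$ and $\sinh2\beta^*=1/\sinh2\beta$. Then $\la\sigma_0\sigma_{kv}\ra_{\beta^*}=e^{-k\tau(v)+o(k)}$ for $v\in\Z^2$ \cite[Theorem 2]{BD}. At $\beta$ and at $\beta^*$, the free and $+$ states have the same two-point function \cite[Chapter 6]{Gri}.
\end{enumerate}

\subsection{Joint cumulants}
Summing over the set partitions $\pi$ of $\{1,\dots,r\}$, we have
\begin{equation}\label{eq:mc}
\E\prod_jg_j=\sum_\pi\prod_{J\in\pi}\kappa(g_j;j\in J),\qquad
\kappa(g_1,\dots,g_r)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}\E\prod_{j\in J}g_j .
\end{equation}
Note that $\sum_\pi|\pi|!\le r^r$. Take $r$ independent copies $(g_j^{(k)})_j$ of the family, and let $\zeta=e^{2\pi i/r}$. Cartier's formula \cite{Syl} is
\begin{equation}\label{eq:cartier}
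\kappa(g_1,\dots,g_r)=\frac1r\,\E\prod_{j=1}^r\tilde g_j,\qquad \tilde g_j=\sum_{k=1}^r\zeta^kg_j^{(k)}.
\end{equation}
Indeed, $\kappa(\tilde g_j;j\in J)=\sum_k\zeta^{k|J|}\kappa(g_j;j\in J)$ vanishes unless $|J|=r$. In the same way, if $\sigma'$ is an independent copy of $\sigma$, then
\begin{equation}\label{eq:psi}
\Psi(A):=\E\prod_{a\in A}(\sigma_a-\sigma'_a)=\sum_\pi\prod_{B\in\pi}2\kappa(B),
\end{equation}
where $\pi$ now runs over the partitions of $A$ into blocks of even size.

\subsection{Tree lengths and connected sets}
Let $\ell'_T(A)$ be the least $\ell^1$-length of a tree whose vertices are the points of $A$. Then \cite{DIS1}
\begin{equation}\label{eq:two}
\ell_T(A)\le\ell'_T(A)\le2\ell_T(A).
\end{equation}
``Connected'' refers to nearest neighbours, and ``$*$-connected'' to points at $\ell^\infty$-distance $1$. For finite $K$, let $\partial K$ be the set of points outside $K$ that are $*$-adjacent to $K$. Let $\overline K$ be the complement of the infinite component of $\Z^d\setminus K$. We use two facts from \cite{Tim}.
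\begin{enumerate}
\item[(T1)] If $F$ is finite and connected, the set of points outside $\overline F$ adjacent to $F$ is $*$-connected.
\item[(T2)] If $K$ is finite and $*$-connected, the part of $\partial K$ in any component of $\Z^d\setminus K$ is connected.
\end{enumerate}

\begin{lemma}\label{lem:fill}
Let $K$ be finite and $*$-connected. Then $|\overline K|\le|K|^{d/(d-1)}$. For every integer $s\ge1$, there is a $*$-connected set of at most $|K|+s^{1-d}|\overline K|$ points that comes within distance $ds$ of every point of $\overline K$. Finally, there are at most $C_d^n$ such sets $K$ with $|K|=n$ and $0\in\overline K$.
\end{lemma}
\begin{proof}
Every maximal axis-parallel segment in $\overline K$ ends in $K$. So each coordinate projection of $\overline K$ has at most $|K|$ points, and the first claim is the Loomis--Whitney inequality. For the second, add to $K$ the points of $\overline K$ whose last $d-1$ coordinates lie in the least populated class modulo $s$. A shortest path from a point of $\overline K$ towards this class meets $K$ or an added point within $ds$ steps. For the third, $K$ meets the first axis within distance $n$ of $0$, and the usual count of lattice animals applies.
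\end{proof}

\section{Coarse graining and upper bounds on joint cumulants}\label{sec:upper}

We treat two cases together:
\[
\text{(S)}\quad h\ne0\text{ or }\beta<\beta_c;\qquad\qquad\text{(F)}\quad h=0,\ \beta>\beta_c,\ d\ge3 .
\]
The space-time coarse graining follows Ott \cite{O1,O2}, and the use of local cyclic replica symmetry follows Jaffe and Moser \cite{JM}. We apply this symmetry to the noise driving a dynamics, at a scale of order $\log r$.

\subsection{The heat-bath dynamics}
In case (S), the \emph{sites} are the vertices, and we identify the spins $-1,1$ with $0,1$. In case (F), the sites are the edges, and an edge is \emph{located} at its lexicographically first endpoint. Let $p_v(\xi)$ be the conditional probability that site $v$ has value $1$ when the other sites are given by $\xi$. It increases with $\xi$. In case (S) it depends only on the neighbours of $v$. In case (F) it equals $p$ if the endpoints of $v$ are connected in $\xi$ without using $v$, and $p/(2-p)$ otherwise.

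The \emph{noise} $U$ gives each site an independent rate-one Poisson process of \emph{rings} on $\R$, with independent uniform marks in $[0,1]$. At a ring of $v$ with mark $u$, the site takes the value $1$ if $u\le p_v(\xi)$, and $0$ otherwise. Given a box and a starting time, the \emph{upper process} starts from all ones and keeps the sites located outside the box equal to $1$. The \emph{lower process} is defined likewise with zeros. Updates preserve the order. So the upper process decreases, and the lower one increases, when the box grows or the starting time moves back.

Let $\rho(n)$ be the probability that the two processes of $\Lambda_n$, started at time $-n$, differ at time $0$ at a site $v$ located at the origin. The next lemma goes back to Martinelli and Olivieri \cite{MO}, and to Harel and Spinka \cite{HS} for the FK model.

\begin{lemma}\label{lem:rho}
We have $\rho(n)\le Ce^{-cn}$.
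\end{lemma}
\begin{proof}
Let $\delta(s)$ be the difference between the stationary means at $v$ of the two processes of $\Lambda_s$. By (E1) or (E2), $\delta(s)\le Ce^{-c_0s}$. The function $\rho$ is non-increasing and $\limsup\rho\le\delta(s)$ for all $s$, so $\rho(n)\to0$. We claim that, for $s\le n$,
\begin{equation}\label{eq:rec}
\rho(2n)\le d(2s+1)^d\rho(n)^2+\delta(s).
\end{equation}
Run the two processes of $\Lambda_{2n}$ from time $-2n$, together with a stationary process $Z$ of that box with boundary condition $1$. Let $G$ be the event that they agree on $\Lambda_s$ at time $-n$. Then $\Prob(G^c)\le d(2s+1)^d\rho(n)$. Restarting from the extreme configurations at time $-n$ shows that, given $G^c$, they differ at $(v,0)$ with probability at most $\rho(n)$.

On $G$, both processes lie between the processes $Y^0\le Y^1$ of $\Lambda_s$ that have boundary conditions $0$ and $1$ and start from $Z_{-n}$. The law of $Z_{-n}$ on $\Lambda_s$ lies stochastically between their two stationary laws. Hence $\E[Y^1_0(v)-Y^0_0(v)]\le\delta(s)$, which proves \eqref{eq:rec}.

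Put $u(n)=\min(-\log\rho(n),c_0n/4)$, which tends to infinity. Taking $s=\lceil2u(n)/c_0\rceil$ gives $u(2n)\ge2u(n)-C\log u(n)$ for large $n$. For large $n_0$, the sequence $u_k=u(2^kn_0)$ therefore grows geometrically, so $\sum_k(\log u_k)/u_k<\infty$. It follows that $u_k\ge c2^k$, and monotonicity of $\rho$ concludes the proof.
\end{proof}

Let $X_t$ be the decreasing limit of the upper processes as the box grows to $\Z^d$ and the starting time tends to $-\infty$. It lies between the lower and upper processes of any box. By Lemma~\ref{lem:rho}, $X_t$ has law $\la\cdot\ra$ in case (S) and $\phi$ in case (F).

\subsection{Good cells}
For a large even integer $N$, put
\[
\square_y=Ny+[-N/2,N/2)^d,\qquad \square_K=\bigcup_{y\in K}\square_y,\qquad B_y=\Lambda_N(Ny).
\]
The \emph{cell} $z=(y,k)\in\Z^{d+1}$ consists of the sites located in $\square_y$ during the times $(Nk-N,Nk]$. In case (F) we include the signs of the vertices of $\square_y$ in the noise of the cell $(y,0)$. Distances between cells are $\ell^\infty$-distances in $\Z^{d+1}$, and $z^{(j)}$ is the union of the cells within distance $j$ of $z$.

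Call $z$ \emph{good} if the upper and lower processes of the space-time box $z^{(2)}$ agree on $z^{(1)}$ and, in case (F), make $B_y$ regular at all times in $[Nk-N,Nk]$. This depends only on the noise in $z^{(2)}$, and
\begin{equation}\label{eq:good}
\Prob(z\text{ is not good})\le Ce^{-cN}.
\end{equation}
Indeed, at a fixed time, a disagreement has probability at most $CN^d\rho(N)$, and $B_y$ is irregular for $X_t$ with probability at most $Ce^{-cN}$ by (E3). Once such a defect appears, with probability at least $e^{-1}$ no relevant site rings during the next $(d(3N)^d)^{-1}$ units of time. Integrating over time gives \eqref{eq:good}.

\begin{lemma}\label{lem:conn}
Let $K\subset\Z^d$ be finite and $*$-connected, and suppose that $B_y$ is regular for every $y\in\partial K$. If two vertices of $\square_K$ are joined by an open path, they are joined by one that uses only edges of the boxes $B_y$, $y\in K\cup\partial K$.
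\end{lemma}
\begin{proof}
The big clusters of regular boxes $B_y,B_{y'}$ with $y,y'$ adjacent intersect, because the first contains a path of diameter at least $N/10$ in $B_y\cap B_{y'}$. Consider an excursion of the path outside $\square_K$. It starts in $\square_y$ and ends in $\square_{y'}$, where $y,y'\in\partial K$ lie in the same component of $\Z^d\setminus K$. If it stays in $B_y$ or in $B_{y'}$, we keep it. Otherwise its ends belong to the big clusters of these two boxes. By (T2) we can then replace it by a path through big clusters of boxes indexed by $\partial K$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $U,U'$ be two noises for which all cells outside a set $\mathcal B$ are good. Let $\mathsf K$ be a finite $*$-component of $\mathcal B$, or a single cell outside $\mathcal B$. If $U=U'$ on all cells within distance $3$ of $\mathsf K$, then the corresponding processes $X,X'$ agree on $\mathsf K$.
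\end{lemma}
\begin{proof}
It suffices to compare the upper processes $Y,Y'$ of a very large space-time box. If $z\notin\mathcal B$ is within distance $1$ of $\mathsf K$, both lie between the lower and upper processes of $z^{(2)}$, so they agree on $z^{(1)}$. This settles the case of a single cell.

Otherwise, suppose that they first differ in $\mathsf K$ at time $t$, at a site $v$ of a cell $(y,k)$. The cell $(y,k-1)$ is in $\mathsf K$ or is good, so $t$ is a ring of $v$. Just before $t$, the two configurations agree on every cell $(y',k)$ within distance $1$ of $\mathsf K$. In case (S), the two updates therefore coincide, a contradiction.

In case (F), let $K$ be the $*$-component of $y$ in $\{y':(y',k)\in\mathsf K\}$. The cells $(y',k)$ with $y'\in\partial K$ are good. The edge $v$ belongs to none of their boxes $B_{y'}$, since $Y=Y'$ there. So its endpoints lie in $\square_K$, and closing it leaves these boxes regular. By Lemma~\ref{lem:conn}, its endpoints are connected without $v$ in both configurations or in neither. Again the updates coincide.
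\end{proof}

\subsection{Cumulants of local functions}
\begin{proposition}\label{prop:local}
Let $r\ge2$, let $V_1,\dots,V_r\subset\Z^d$ be finite and non-empty, and let $V$ be their union. Let $g_j$ be a function of the values of $X_0$ and of the signs located in $V_j$, with $|g_j|\le1$. Then
\[
|\kappa(g_1,\dots,g_r)|\le(r|V|)^{Cr}e^{-c\ell},\qquad \ell=\min_T\sum_{\{i,j\}\in T}\dist(V_i,V_j),
\]
where $T$ runs over the trees on $\{1,\dots,r\}$ and $\dist$ is the $\ell^1$-distance.
\end{proposition}
\begin{proof}
Take $r$ independent noises $U^{(1)},\dots,U^{(r)}$. A \emph{mixture} is a noise that coincides on each cell with one of them. Let $\mathcal B$ be the set of cells that fail to be good for at least one mixture. Only $r^{5^{d+1}}$ mixtures matter for a given cell, and cells at distance at least $5$ are independent. Take $N=2\lceil C_1\log r\rceil$ with $C_1$ large. By \eqref{eq:good},
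\begin{equation}\label{eq:peierls}
\Prob(n\text{ given cells all lie in }\mathcal B)\le e^{-c_1Nn},
\end{equation}
where $c_1$ does not depend on $r$ or $C_1$. In particular the $*$-components of $\mathcal B$ are almost surely finite.

Let $F_j$ be the set of cells $(y,0)$ such that $\square_y$ meets $V_j$. Let $\mathcal D_j$ be the set of cells within distance $3$ of $F_j$, or of a $*$-component of $\mathcal B$ that meets $F_j$. By Lemma~\ref{lem:local}, two mixtures that agree on $\mathcal D_j$ give the same value to $g_j$. Join $i$ and $j$ when $\mathcal D_i\cap\mathcal D_j\neq\emptyset$, and let $\mathcal E$ be the event that this graph is connected.

On $\mathcal E^c$, let $J$ be the component of the index $1$, and let $\mathcal D=\bigcup_{j\in J}\mathcal D_j$. Condition on the values of $J$ and $\mathcal D$, which are functions of $\mathcal B$. On the cells of $\mathcal D$, replace each $U^{(k)}$ by $U^{(k+1)}$, with indices modulo $r$. This preserves the measure and the set $\mathcal B$. In the notation of \eqref{eq:cartier}, it multiplies $\tilde g_j$ by $\zeta^{-1}$ for $j\in J$ and leaves the other $\tilde g_j$ unchanged. Since $\zeta^{-|J|}\ne1$, the event $\mathcal E^c$ contributes nothing to \eqref{eq:cartier}. Thus
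\[
|\kappa(g_1,\dots,g_r)|\le r^{r}\,\Prob(\mathcal E).
\]

On $\mathcal E$, choose a spanning tree of the graph. Each of its edges $\{i,j\}$ gives a chain of cells from $F_i$ to $F_j$, with steps of length at most $6$, whose inner cells lie in $\mathcal B$. Let $\mathcal T$ be the union of these chains and let $n=|\mathcal T|$. At most $2r$ of its cells lie outside $\mathcal B$. For steps of length at most $6$, it has at most $r$ components, and each meets $\bigcup_jF_j$. So, for given $n$, there are at most $(|V|+1)^rC^n$ possible sets $\mathcal T$.

For each end of each chain, pick a point of the corresponding set $V_j$ in its cube. Applying \eqref{eq:two} to the points picked in each component of $\mathcal T$ gives $\ell\le CN(n+r)$. Therefore, if $C_1$ is large enough, \eqref{eq:peierls} yields
\[
\Prob(\mathcal E)\le(|V|+1)^r\sum_{n\ge\ell/(CN)-r}(2C)^ne^{-c_1N(n-2r)}\le(|V|+1)^re^{CNr}e^{-c\ell}.
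\]
Since $e^{CNr}\le r^{C'r}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $g_j=\sigma_{a_j}$ and $V_j=\{a_j\}$. Then $|V|\le r$ and $\ell=\ell'_T(A)\ge\ell_T(A)$.
\end{proof}

\subsection{On the coexistence line, in dimension at least three}
In case (F), a spin is not a local function of the edges. We decompose it according to the coarse-grained boundary of its cluster, in the spirit of \cite{KZ,GP}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(b)]
We now use the cubes $\square_y$ at a fixed large scale $M$ in place of $N$. Call $y$ \emph{irregular} if $\Lambda_{4M}(My)$ is not regular. By (E3) and the domain Markov property, $n$ given points are all irregular with probability at most $q^n$, where $q\to0$ as $M\to\infty$. Fix $M$ such that $C_d\,e\sqrt q\le1/2$, with $C_d$ from Lemma~\ref{lem:fill}. The $*$-components of irregular points are then almost surely finite.

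\emph{Step 1: decomposition.} Suppose that the open cluster $\mathcal C$ of a vertex $a$ is finite. If $\mathcal C\subset\Lambda_{10M}(a)$, set $K(a)=\emptyset$. Otherwise let $F=\{y:\square_y\cap\mathcal C\ne\emptyset\}$, and let $\Gamma$ be the set of points outside $\overline F$ adjacent to $F$. Every $y\in\Gamma$ is irregular. Indeed, $\mathcal C$ contains a path of diameter at least $2M$ in $\Lambda_{4M}(My)$, and yet it misses $\square_y$. By (T1), $\Gamma$ lies in a single $*$-component of irregular points, which we call $K(a)$. Note that $\mathcal C\subset\square_{\overline{K(a)}}$. We obtain
\[
\sigma_a-1=\sum_Kg_{a,K},\qquad g_{a,K}=(\sigma_a-1)\,\mathbf 1\{\mathcal C\text{ is finite and }K(a)=K\},
\]
where $K$ is empty, or is finite and $*$-connected with $a\in\square_{\overline K}$. The function $g_{a,K}$ depends only on the edges and signs located in the $20M$-neighbourhood $V_{a,K}$ of $\{a\}\cup\square_{\overline K}$. Since $\sum_K|g_{a,K}|\le2$, for $r\ge2$ we have
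\begin{equation}\label{eq:decomp}
\kappa(A)=\sum_{K_1,\dots,K_r}\kappa(g_{a_1,K_1},\dots,g_{a_r,K_r}).
\end{equation}

\emph{Step 2: two bounds on one term.} Fix $K_1,\dots,K_r$, let $\kappa_0$ be the corresponding term, and let $\Sigma$ be the sum of the sizes of the \emph{distinct} sets among the $K_j$. A product of some of the $g_{a_j,K_j}$ vanishes unless the distinct sets involved are disjoint and consist of irregular points. So \eqref{eq:mc} gives
\begin{equation}\label{eq:b1}
|\kappa_0|\le(2r)^rq^{\Sigma}.
\end{equation}

Next we apply Proposition~\ref{prop:local} with $V_j=V_{a_j,K_j}$. By Lemma~\ref{lem:fill}, $|V|\le C(r+\Sigma^2)$, so $r\log(r|V|)\le C(r\log r+\Sigma)$. To compare $\ell$ with $\ell_T(A)$, take $r-1$ shortest paths realising $\ell$. Their endpoints and the $a_j$ make at most $3r$ points, each lying in a specified set $V_j$. For each distinct non-empty $K_j$, add the set given by Lemma~\ref{lem:fill}, dilated by $M$ and joined up by lattice paths. Link each of the $3r$ points to its set, or to $a_j$ if $K_j=\emptyset$. The result is connected, so for every integer $s\ge1$,
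\[
\ell_T(A)\le\ell+C\big(\Sigma+s^{1-d}\Sigma^{d/(d-1)}+rs\big).
\]
Take $s=1+\lfloor\Sigma^{1/(d-1)^2}\rfloor$. The exponent $\alpha$ is conjugate to $(d-1)^2$, so Young's inequality gives $r\Sigma^{1/(d-1)^2}\le r^\alpha+\Sigma$. Hence $\ell_T(A)\le\ell+C(\Sigma+r^\alpha)$, and
\begin{equation}\label{eq:b2}
|\kappa_0|\le\exp\big(C_2(\Sigma+r^\alpha)-c\,\ell_T(A)\big),
\end{equation}
where $C_2\ge2$ depends on $M$.

\emph{Step 3: summation.} The geometric mean of \eqref{eq:b1} and \eqref{eq:b2}, with weight $1/C_2$ on the latter, gives
\[
|\kappa_0|\le e^{Cr^\alpha}(e\sqrt q)^{\Sigma}\,e^{-c\,\ell_T(A)/C_2}.
\]
Sum over $K_1,\dots,K_r$ in turn. Each $K_j$ is empty, or repeats an earlier set, or is new. By Lemma~\ref{lem:fill} and the choice of $M$, the new sets have total weight $\sum_K(e\sqrt q)^{|K|}\le1$. Thus \eqref{eq:decomp} is at most $(r+1)^re^{Cr^\alpha}e^{-c\ell_T(A)/C_2}$ in absolute value, as required.
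\end{proof}

\section{Droplets and lower bounds on joint cumulants}\label{sec:lower}

Throughout this section $h=0$. Cumulants are hard to bound from below directly, because their expansions have terms of both signs. We use instead the quantity $\Psi$ of \eqref{eq:psi}, which is non-negative by Ginibre's inequality \cite{Gin}. The next lemma is a quantitative form of this positivity.

Let $G$ be the graph of a large box whose exterior is merged into one vertex $\gh$ with spin $+1$. For a set $\Delta$ of vertices of the box, let $G'$ be obtained from $G$ by merging $\Delta$ into one vertex, keeping all edges. Let $\phi'$ be the FK-Ising measure of $G'$.

\begin{lemma}\label{lem:drop}
If $A\subset\Delta$ has even size, then, for the Ising model on $G$,
\[
\Psi(A)\ge\la\sigma_A\ra^f_\Delta\;\phi'(\Delta\not\leftrightarrow\gh).
\]
\end{lemma}
\begin{proof}
We use random currents \cite{Aiz}. A current $\mathbf n$ has weight $w(\mathbf n)=\prod_e\beta^{\mathbf n_e}/\mathbf n_e!$, and $\partial\mathbf n$ is its set of odd vertices other than $\gh$. Let $Z$ and $Z_H$ be the total weights of sourceless currents on $G$ and on the subgraph induced by $H\not\ni\gh$. For $S\subset A$, the switching lemma states that
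\[
Z^2\la\sigma_{A\setminus S}\ra\la\sigma_S\ra=\sum_{\partial\mathbf n_1=A,\ \partial\mathbf n_2=\emptyset}w(\mathbf n_1)w(\mathbf n_2)\mathbf 1_{\mathcal F_S}.
\]
Here $\mathcal F_S$ is the event that each cluster of $\mathbf n_1+\mathbf n_2$ not containing $\gh$ has an even number of points of $S$.

Multiply by $(-1)^{|S|}$ and sum over $S$. If some $a\in A$ is connected to $\gh$, then $\sum_S(-1)^{|S|}\mathbf 1_{\mathcal F_S}=0$, as one sees by adding or removing $a$. Otherwise only even sets contribute, and the sum is at least $1$. Now sum according to the set $H$ of vertices not connected to $\gh$. Let $Y(H)$ be the weight of the pairs of sourceless currents on $G\setminus H$ that connect all its vertices. Then
\[
\Psi(A)\ge\sum_{H\supset\Delta}Y(H)\Big(\frac{Z_H}Z\Big)^2\la\sigma_A\ra_H^f\ge\la\sigma_A\ra^f_\Delta\sum_{H\supset\Delta}Y(H)\Big(\frac{Z_H}Z\Big)^2 .
\]

Let $Z',Z'_H$ be the corresponding weights for $G'$. A sourceless current on $G'$ is a current on $G$ whose sources form an even subset $S$ of $\Delta$. By Griffiths' inequality,
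\[
\frac{Z'_H}{Z_H}=\sum_S\la\sigma_S\ra^f_H\le\sum_S\la\sigma_S\ra=\frac{Z'}Z .
\]
So the last sum over $H$ is at least $\sum_HY(H)(Z'_H/Z')^2$. This is the probability that two independent sourceless currents on $G'$ together fail to connect $\Delta$ to $\gh$. By the switching lemma it equals $1-\mu^2$, where $\mu=\phi'(\Delta\leftrightarrow\gh)$ is the mean spin of the merged vertex. Finally $1-\mu^2\ge1-\mu$.
\end{proof}

\begin{corollary}\label{cor:box}
If $A$ has even size and lies in the interior of a box $\Delta$ of side $n$, then $\Psi(A)\ge e^{-Cn^{d-1}}(m^*)^{|A|}$.
\end{corollary}
\begin{proof}
Given all other edges, an edge is closed with probability at least $1-p$ and open with probability at least $p/2$. Closing the edges that leave $\Delta$ gives $\phi'(\Delta\not\leftrightarrow\gh)\ge e^{-Cn^{d-1}}$, uniformly in $G$. Next, $\la\sigma_A\ra^f_\Delta$ is the free FK probability that each cluster contains an even number of points of $A$. Open all edges between boundary vertices of $\Delta$, at cost $e^{-Cn^{d-1}}$. The conditional probability is then the expectation of $\sigma_A$ in the interior of $\Delta$ with $+$ boundary conditions, which is at least $(m^*)^{|A|}$. Let $G$ grow to $\Z^d$.
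\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
At the critical point, $D_2(\eps)=\infty$ by (E4). Let $\beta>\beta_c$, so that $m^*>0$. Take $A=L\{1,\dots,k\}^d$ with $k$ even, and let $r=k^d$. By \eqref{eq:two}, a subset $B$ with at least two points has $\ell_T(B)\ge|B|L/4$. Comparing \eqref{eq:psi} with Corollary~\ref{cor:box}, we find a partition $\pi$ of $A$ such that
\begin{equation}\label{eq:lower}
\sum_{B\in\pi}\log D_{|B|}(\eps)\ge\tfrac14|\log\eps|\,k^dL-C(kL)^{d-1}-Cr\log r .
\end{equation}

If $d=2$, fix $k>4C/|\log\eps|$ and let $L\to\infty$. The right-hand side tends to infinity, so $D_r(\eps)=\infty$. This proves (c).

If $d\ge3$, take $L=\lfloor\eta k^{1/(d-2)}\rfloor$ with $\eta$ small. Then $(kL)^{d-1}\le\eta^{d-2}k^dL$, so the right-hand side of \eqref{eq:lower} is at least $c_2r^\alpha$ for large $k$. By the upper bound already proved, the blocks of size at most $\eta'r$ contribute at most $C\eta'^{\,\alpha-1}r^\alpha$. This is less than $c_2r^\alpha/2$ for small $\eta'$. There are at most $1/\eta'$ other blocks, so $\log D_r(\eps)\ge\eta'c_2r^\alpha/2$. Since $D_r$ is non-decreasing in $r$, the lower bound in (b) follows for all large $r$.
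\end{proof}

\section{The exact decay rate in the plane}\label{sec:plane}

Throughout this section $d=2$, $h=0$ and $\beta>\beta_c$, so that $z:=e^{-2\beta}<\sqrt2-1$. Except in the proof of Theorem~\ref{thm:plane}(a), constants may depend on the fixed finite sets under consideration.

We use Crofton's formula for $\tau$. The total variation of $\theta\cdot v$ along $\partial\mathcal W$ is $4\tau(v)$. Hence $\tau(v)=\int|u\cdot v|\,\nu(du)$, where $\nu$ is the image of a quarter of arc length under the unit tangent. Since $\partial\mathcal W$ is smooth, $\nu$ has full support on the circle, and so $\tau$ is strictly convex. Give the lines $\{y:u\cdot y=t\}$ the measure $2\nu(du)\,dt$. Then $P(S)$ is the measure of the lines meeting $\conv S$. The $\tau$-length of a curve is half the integral of its number of crossings. In particular, a closed curve whose convex hull contains $S$ has $\tau$-length at least $P(S)$.

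\subsection{The Kac--Ward expansion}
Draw a horizontal half-line from each point of a list $S$ of vertices. Give each edge $f$ of the dual lattice the weight $z_f=\pm z$, according to the parity of the number of these half-lines that it crosses. For oriented dual edges $e,f$, set $T_S(e,f)=z_fe^{i\angle(e,f)/2}$ if $f$ continues $e$ without backtracking, and $T_S(e,f)=0$ otherwise. Here $\angle(e,f)$ is the turning angle. In vector expressions, an edge stands for its midpoint. The bound by $\lambda^n$ below is from \cite{KLM,Lis}.

\begin{lemma}\label{lem:T}
Let $\lambda=(1+\sqrt2)z<1$. On the dual lattice, or any subgraph of it,
\[
|T_S^n(e,f)|\le\min\big(\lambda^n,e^{-\tau(f-e)}\big).
\]
\end{lemma}
\begin{proof}
Consider the matrix $T_S(e,f)e^{\theta\cdot(f-e)}$. It splits into blocks, one for each dual vertex, from incoming to outgoing edges. Up to the signs of its columns, each block is a submatrix of the Hermitian matrix $M_\theta=zD^{1/2}MD^{1/2}$. Here $D=\mathrm{diag}(e^{\theta_1},e^{\theta_2},e^{-\theta_1},e^{-\theta_2})$ and, with indices modulo $4$,
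\[
M_{jj}=1,\qquad M_{j,j\pm1}=e^{\pm i\pi/4},\qquad M_{j,j+2}=0.
\]
The eigenvalues of $M$ are $1\pm\sqrt2$, so $\|M_0\|=\lambda$. Expanding in principal minors gives
\[
\det(I\mp M_\theta)=(1+z^2)^2\mp2z(1-z^2)(\cosh\theta_1+\cosh\theta_2).
\]
Both determinants are positive in the interior of $\mathcal W$, because $(1+z^2)^2/(2z(1-z^2))=\sinh2\beta+1/\sinh2\beta$. By continuity of the eigenvalues, $\|M_\theta\|\le1$ on $\mathcal W$. Take $\theta=0$ for the first bound, and optimise over $\theta\in\mathcal W$ for the second.
\end{proof}

In a finite box with $+$ boundary conditions, the contour representation gives $\la\sigma_S\ra=\Xi_S/\Xi_\emptyset$, where $\Xi_S$ is the sum of $\prod z_f$ over the even subgraphs of the dual graph. The Kac--Ward formula states that $\Xi_S^2=\det(I-T_S)$; see \cite{KLM}.

A \emph{loop} $\gamma=(e_0,\dots,e_n=e_0)$ is a rooted closed non-backtracking walk on the dual lattice. Its weight is $w(\gamma)=-\frac1{2n}\prod_iT_\emptyset(e_{i-1},e_i)$. Let $\varsigma_a(\gamma)=\pm1$ according to whether its winding number around $a$ is even or odd. Expanding the logarithms of the determinants, as in \cite{KLM}, gives
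\begin{equation}\label{eq:loops}
\log\la\sigma_S\ra=\sum_{n}\sum_{|\gamma|=n}w(\gamma)\Big(\prod_{a\in S}\varsigma_a(\gamma)-1\Big).
\end{equation}

We record how to bound such sums. The indicator that $\gamma$ has prescribed parities around the points of $S$ is an average of the functions $\pm\prod_{a\in S'}\varsigma_a$ over the sublists $S'$ of $S$. So the loops with given length $n$, given root and given parities have total weight at most $\lambda^n$ in absolute value. If one parity is odd, there are at most $Cn^2$ possible roots. In particular \eqref{eq:loops} passes to infinite volume.

Let $W(S)$ be the total weight of the loops that are odd around every point of $S$, summed by increasing length. Such loops contain $S$ in their convex hull, so
\begin{equation}\label{eq:Wdiam}
|W(S)|\le Ce^{-c\diam S}.
\end{equation}
Put $Q(S)=\exp((-2)^{|S|}W(S))$. Expanding $\prod_a(1+(\varsigma_a-1))$ in \eqref{eq:loops} gives $\la\sigma_S\ra=\prod_{S'}Q(S')$, over the non-empty sublists $S'$ of $S$. For a single point, $Q=m^*$. Write each other factor as $1+(Q-1)$, expand, and compare with \eqref{eq:mc}. For $|A|\ge2$ we get
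\begin{equation}\label{eq:hyper}
\kappa(A)=(m^*)^{|A|}\sum_{\mathcal H}\prod_{S\in\mathcal H}\big(Q(S)-1\big),
\end{equation}
where $\mathcal H$ runs over the families of sublists of size at least $2$ that form a connected hypergraph covering $A$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}(a)]
Each such family satisfies $\sum_{S\in\mathcal H}\diam S\ge\diam A$. Combine \eqref{eq:Wdiam} and \eqref{eq:hyper}.
\end{proof}

\subsection{Upper bounds at the exact rate}
\begin{lemma}\label{lem:LD}
Let $A\subset\R^2$ be finite and non-empty. Then $|W(A_L)|\le e^{-LP(A)+o(L)}$. If $A$ is not collinear and $I$ is a finite subset of the interior of $\conv A$, then
\[
W((A\cup I)_L)=W(A_L)+O\big(e^{-L(P(A)+c)}\big).
\]
\end{lemma}
\begin{proof}
We must bound the total weight of the loops with prescribed parities, all odd on $A_L$. For the second claim, one of the parities on $I_L$ is even. Loops longer than $C_3L$ contribute $O(e^{-L(P(A)+1)})$ if $C_3$ is large.

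Fix $\delta>0$. The \emph{skeleton} of a shorter loop records its length and the edges it visits at the multiples of $\lceil\delta L\rceil$. The number of relevant skeletons is polynomial in $L$. Write the parity condition as an average as above, and apply Lemma~\ref{lem:T} to each piece. The loops with a given skeleton and the prescribed parities then have total weight at most $e^{-\tau(\Pi)}$ in absolute value, where $\tau(\Pi)$ is the $\tau$-length of the closed polygon through the skeleton. So it remains to bound $\tau(\Pi)/L$ from below, for skeletons of loops that do have these parities.

Take any sequence of such loops with $L\to\infty$ and $\delta\to0$, and rescale space and time by $L$. Along a subsequence, the loops and their polygons converge uniformly to the same closed curve $\Gamma$. Its convex hull contains $A$, so
\[
\liminf\tau(\Pi)/L\ge\tau(\Gamma)\ge P(A).
\]
This proves the first claim.

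Suppose that $\tau(\Gamma)=P(A)$ and that $A$ is not collinear. Since $\nu$ has full support, $\conv\Gamma=\conv A$, so $\Gamma$ visits every vertex of this polygon. By strict convexity of $\tau$, it runs along segments between these vertices. No two of the segments cross, since otherwise an open set of lines would be crossed at least four times. So $\Gamma$ is the boundary of $\conv A$, traversed once. Far enough along the subsequence, the loops are then odd around all of $I_L$. In the setting of the second claim this is impossible. Hence, in that setting, there are $c,\delta>0$ such that $\tau(\Pi)\ge L(P(A)+2c)$ for all large $L$.
\end{proof}

Let $A\subset\R^2$ be finite, and consider a family $\mathcal H$ as in \eqref{eq:hyper}. The union of the convex hulls of its members is connected, so it meets every line that meets $\conv A$. Thus $\sum_{S\in\mathcal H}P(S)\ge P(A)$.

The inequality is strict if $A$ is not collinear and $\mathcal H\ne\{A\}$. Indeed, there are then two members that share a point and whose union is not collinear. Their hulls contain two segments that start at this point and do not have opposite directions, and an open set of lines meets both. Lemma~\ref{lem:LD} and \eqref{eq:hyper} therefore give
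\begin{align}
|\kappa(A_L)|&\le e^{-LP(A)+o(L)}&&\text{for every }A,\label{eq:up}\\
\kappa(A_L)&=(-2m^*)^{|A|}W(A_L)+O\big(e^{-L(P(A)+c)}\big)&&\text{if $A$ is not collinear}.\label{eq:kW}
\end{align}

\subsection{Lower bounds at the exact rate}
\begin{lemma}\label{lem:sharp}
If $A\subset\R^2$ is not collinear and has even size, then $\Psi(A_L)\ge e^{-LP(A)-o(L)}$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:drop}, with $\Delta$ the set of vertices within distance $\sqrt L$ of $L\conv A$. Fix $\eta>0$. Choose a convex polygon $\Pi$ with rational vertices, containing $A$ in its interior, such that $P(\Pi)\le P(A)+\eta$. By (E5), we can choose a large $k$ for which $k\Pi$ has integer vertices, and then $R$, such that
\[
\la\sigma_0\sigma_v\ra^f_{\Lambda_R,\beta^*}\ge e^{-(1+\eta)\tau(v)},\qquad
\la\sigma_0\sigma_{(k,0)}\ra^f_{\Lambda_R,\beta}\ge e^{-\eta k},
\]
for every side vector $v$ of $k\Pi$. The second bound uses $\la\sigma_0\sigma_x\ra\ge(m^*)^2$.

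Let $j=\lceil L/k\rceil$. The boundary of $jk\Pi+(\frac12,\frac12)$ consists of $j$ translates of each side of $k\Pi$, and its distance from $\Delta$ tends to infinity with $L$. Use planar duality and comparison of boundary conditions. Under $\phi'$, the two ends of a translate of $v$ are joined by a dual-open path, within the corresponding translate of $\Lambda_R$, with probability at least $e^{-(1+\eta)\tau(v)}$. These paths together form a closed dual walk that winds around $\Delta$. So the FKG inequality gives, for all large $G$,
\[
\phi'(\Delta\not\leftrightarrow\gh)\ge e^{-(1+\eta)jkP(\Pi)}.
\]

Next, split $A_L$ into pairs. Join each pair, close to the segment between its points, by at most $CL/k$ axis-parallel steps of length $k$ and at most $2k$ unit steps. Griffiths' inequalities give $\la\sigma_{A_L}\ra^f_\Delta\ge c_ke^{-C\eta L}$. Let $G$ grow, then let $L\to\infty$, and finally let $\eta\to0$.
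\end{proof}

In general, the one-block term does not dominate \eqref{eq:psi}. We make it dominate by adding interior points, which by Lemma~\ref{lem:LD} barely changes $W$.

\begin{lemma}\label{lem:part}
Let $A\subset\R^2$ be finite and not collinear. There is a finite set $I$ in the interior of $\conv A$, disjoint from $A$, with $|A\cup I|$ even and with the following property. Every partition $\pi$ of $A\cup I$ into two or more blocks, none a singleton, satisfies $\sum_{B\in\pi}P(B)>P(A)$.
\end{lemma}
\begin{proof}
Let $H=\conv A$, and let $H'$ be its image under a homothety of ratio $1-\eta$ centred at a fixed interior point. Let $I$ consist of the points of $s\Z^2\cap H'$ at distance at least $s$ from $A$, with one point removed if parity requires it. We take $\eta$ small and $s$ much smaller than $\eta^2$. The constants below depend on neither. Suppose that a partition without singletons has convex hulls $K_0,K_1,\dots$ with $\sum_iP(K_i)\le P(H)$. We show that it has only one block.

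The points are $s$-separated. So $P(K_i)\ge cs$, and block $i$ has $n_i\le C(P(K_i)/s)^2$ points. Hence
\[
cs^{-2}\le\sum_in_i\le Cs^{-1}\max_i\sqrt{n_i}.
\]
Some block, say block $0$, therefore has at least $cs^{-2}$ points. It meets $I$. Moreover $K_0$ has width at least $c$ in every direction, so it contains a disc of radius $c$.

For $i\ge1$, the lines meeting both $K_0$ and $K_i$ have measure at least $cP(K_i)$. Indeed, $K_i$ contains a segment $v$ of length at least $cP(K_i)$. From each point of this segment, the disc is seen under an angle at least $c$. On any arc of length $c$, the integral of $|u\cdot v|\,\nu(du)$ is at least $c'|v|$, and the claim follows.

Let $P'=\sum_{i\ge1}P(K_i)$, and let $\omega$ be the measure of the lines that meet $H$ but no $K_i$. Counting lines gives $\sum_iP(K_i)\ge P(H)-\omega+cP'$, and so
\begin{equation}\label{eq:gap}
P'\le C\omega .
\end{equation}

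The $Cs$-neighbourhoods of the $K_i$ cover $H'$, and each exceeds $K_i$ by an area of at most $CsP(K_i)$. So $H'\setminus\bigcup_iK_i$ has area at most $Cs$. A chord of $H'$ at distance at least $t$ from both parallel supporting lines has length at least $ct$. Thus the lines that meet $H'$ but no $K_i$ have measure at most $C\sqrt s$. The lines that meet $H$ but not $H'$ have measure $\eta P(H)$. By \eqref{eq:gap}, $P'\le C(\eta+\sqrt s)$.

Consequently no block $i\ge1$ contains two points of $A$, and so every block meets $I$. A line that meets $H$ but not $H'$ separates some vertex of $H$ from $H'$, or passes through a vertex. It therefore meets the hull of the block of that vertex. This improves the bounds to $\omega\le C\sqrt s$ and $P'\le C\sqrt s$.

A block $i\ge1$ containing a vertex of $H$ would have $P(K_i)\ge c\eta$, which is now impossible. So $K_0=H$, and $\sum_iP(K_i)\le P(H)$ leaves no room for another block.
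\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(b)]
Let $A'=A\cup I$, with $I$ from Lemma~\ref{lem:part}, and note that $P(A')=P(A)$. By that lemma and \eqref{eq:up}, the terms of \eqref{eq:psi} for $A'_L$ with two or more blocks are $O(e^{-L(P(A)+c)})$. Lemma~\ref{lem:sharp} then gives $\kappa(A'_L)\ge e^{-LP(A)-o(L)}$. By \eqref{eq:kW}, the same lower bound holds for $W(A'_L)$. By Lemma~\ref{lem:LD} it holds for $W(A_L)$, and by \eqref{eq:kW} again it holds for $(-1)^{|A|}\kappa(A_L)$. The matching upper bound is \eqref{eq:up}.
\end{proof}

\section{Weighted dependency graphs and central limit theorems}\label{sec:clt}

By Theorems~\ref{thm:main} and~\ref{thm:plane}(a), at every $(\beta,h)\ne(\beta_c,0)$ and for lists of $r$ vertices,
\begin{equation}\label{eq:sum}
|\kappa(A)|\le C_re^{-c\diam A},\qquad\text{and hence}\qquad\sum_{a_2,\dots,a_r}|\kappa(a_1,\dots,a_r)|\le C'_r .
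\end{equation}

\subsection{The weighted dependency graphs}
\begin{proof}[Proof of Theorem~\ref{thm:wdg}]
For the exponential weights, the largest weight of a tree is $\eps^{\ell'_T(A)}$. By \eqref{eq:two}, the first claim is a restatement of Theorem~\ref{thm:main}. For the second family, every tree has weight at least $\exp(-r\sqrt{\diam A})$, so \eqref{eq:sum} gives the required bound. At the critical point, (E4) rules out any summable weights.
\end{proof}

\subsection{Local patterns}
\begin{proof}[Proof of Theorem~\ref{thm:clt} for local patterns]
Write $S_n=\sum_{x\in\Lambda_n}Z_x$, with $Z_x=\prod_{y\in\mathcal D}(1+\mathfrak s_y\sigma_{x+y})/2$. By the Leonov--Shiryaev formula \cite{LS}, a joint cumulant of the $Z_x$ is a sum of products of spin cumulants, over partitions that connect the factors. So \eqref{eq:sum} also holds for the variables $Z_x$, with constants depending on the pattern. Thus $\Var S_n/|\Lambda_n|$ converges, and each cumulant of $S_n$ is $O(|\Lambda_n|)$. The central limit theorem follows by the method of cumulants, once we show that the limiting variance is positive.

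Choose $R\ge1$ with $\mathcal D\subset\Lambda_R$. Place $c|\Lambda_n|$ disjoint translates of $\Lambda_{4R}$ in $\Lambda_n$, and condition on all spins outside their central copies of $\Lambda_R$. The central boxes are then independent, and $S_n$ is a constant plus one term for each of them. That term counts the occurrences meeting the box.

With probability at least $c$, all conditioned spins in a given translate equal $-\mathfrak s_0$. In that case its term is $0$ when the central box is filled with $-\mathfrak s_0$, and is at least $1$ when the pattern occurs at its centre. Both events have conditional probability at least $c$. The expected conditional variance of $S_n$ is therefore at least $c|\Lambda_n|$.
\end{proof}

\subsection{Global patterns}
\begin{proof}[Proof of Theorem~\ref{thm:clt} for global patterns]
We use Hoeffding's decomposition. Put $\bar\sigma_x=\sigma_x-m^*$ and $p_i=(1+\mathfrak s_im^*)/2\in(0,1)$. The indicator that $\sigma_{x^i}=\mathfrak s_i$ equals $p_i+\mathfrak s_i\bar\sigma_{x^i}/2$. Expanding the product over $i$ gives $S_n=\sum_{j=0}^mS_{n,j}$, where $S_{n,j}$ is a combination of products of $j$ centred spins with coefficients $O(|\Lambda_n|^{m-j})$.

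Compute $\E S_{n,j}^2$ by \eqref{eq:mc}. Only partitions of the $2j$ factors without singletons contribute, and these have at most $j$ blocks. By \eqref{eq:sum}, $\E S_{n,j}^2=O(|\Lambda_n|^{2m-j})$. So the terms with $j\ge2$ are $O(|\Lambda_n|^{m-1})$ in $L^2$.

Given $x^i=x$, the other $m-1$ points can be placed in $\prod_k\binom{n+x_k}{\pi_k(i)-1}\binom{n-x_k}{m-\pi_k(i)}$ ways. Hence
\[
S_{n,1}=|\Lambda_n|^{m-1}\sum_{x\in\Lambda_n}\Big(f\Big(\frac{x+(n,\dots,n)}{2n+1}\Big)+O(1/n)\Big)\bar\sigma_x,
\]
where
\[
f(u)=\frac12\sum_{i=1}^m\mathfrak s_i\prod_{l\ne i}p_l\prod_{k=1}^db_{\pi_k(i)}(u_k),\qquad
b_j(t)=\frac{t^{j-1}(1-t)^{m-j}}{(j-1)!\,(m-j)!}.
\]
The polynomials $b_1,\dots,b_m$ are linearly independent. In the variable $u_1$, each appears exactly once in $f$, with a non-zero coefficient. So $f$ is not identically zero.

By \eqref{eq:sum}, $\Var S_{n,1}\sim v^2|\Lambda_n|^{2m-1}$, with
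\[
v^2=\sum_{x\in\Z^d}\kappa(0,x)\int_{[0,1]^d}f(u)^2\,du .
\]
This is positive, since the FKG inequality gives $\sum_x\kappa(0,x)\ge1-(m^*)^2>0$. Finally, \eqref{eq:sum} shows that the $r$-th cumulant of $S_{n,1}/|\Lambda_n|^{m-1/2}$ is $O(|\Lambda_n|^{1-r/2})$. So this variable converges in law to $\mathcal N(0,v^2)$, while the terms with $j\ge2$ are negligible in $L^2$ at this scale.
\end{proof}

\end{document}
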